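\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bf Global stability of planar fronts for the bistable damped wave equation in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\alpha u_{tt}+u_t=\Delta u-V'(u)$ in $\R^n$, with a bistable potential and arbitrary $\alpha>0$. The initial data are close to the two stable states for $x_1\ll0$ and $x_1\gg0$, and are arbitrary in the slab in between. We prove that the solution converges uniformly, at the rate $t^{-1/2}$, to a planar front with a bounded phase shift, which asymptotically obeys a viscous Hamilton--Jacobi equation. For data periodic in the transverse variables, the shift is constant and the convergence is exponential. The case $n=1$ is the theorem of Gallay and Joly.\\[1mm]
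{\bf Keywords:} planar front, global stability, damped wave equation, Harnack inequality.\\[1mm]
{\bf AMS classification codes:} 35B35, 35B40, 35C07, 35L71.
\end{abstract}

\section{Introduction}

This paper is devoted to front-like solutions of
\begin{equation}\label{eq}
 \alpha u_{tt}+u_t=\Delta u-V'(u),\qquad x=(x_1,z)\in\R\times\R^{n-1},\quad t\ge0,
\end{equation}
where $\alpha>0$ and $V$ is a bistable potential. Such solutions are well understood when $n=1$. For $\alpha=0$, Fife and McLeod \cite{FM} used the maximum principle to prove that they converge to a travelling front. This tool is not available for general $\alpha>0$. Gallay and Joly \cite{GJ} nevertheless obtained the same conclusion, by adapting the variational method of Risler \cite{Ri1,GR}. Their result was later extended to generic gradient systems on the line \cite{Ri2}.

When $n\ge2$ the front can bend, and there is no spectral gap. For the scalar parabolic equation, sub- and supersolutions show that front-like solutions approach a modulated planar front \cite{MNT,RR,MN}. In the absence of a comparison principle much less is known. Small perturbations of planar fronts in parabolic systems were treated by Kapitula \cite{Ka} in the localized case, and recently by de Rijk and van Winden \cite{RW} in the bounded case. For large data without symmetry, the variational method has been applied to the case where no invasion occurs \cite{Ri3}. Radial interfaces of a damped wave equation with balanced potential are studied in \cite{FLM}. We know of no global stability result for \eqref{eq} with $n\ge2$ and general $\alpha$, and our aim is to prove one in every dimension.

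\medskip
We keep the assumptions of \cite{GJ}: $V\in C^3(\R)$, $\liminf_{|u|\to\infty}V'(u)/u>0$, and
\begin{equation}\label{V}
 V(1)<V(0)=0,\qquad V''(0),\,V''(1)>0,\qquad \{V'=0,\ V\le0\}=\{0,1\}.
\end{equation}
For $n\ge2$, we add growth conditions under which \eqref{eq} is well posed in the energy space:
\begin{equation}\label{growth}
\begin{cases}
 |V'''(u)|\le C(1+|u|)\ \text{ and }\ V(u)\le C(1+|uV'(u)|)&\text{if }n=2,3,\\
 V''\text{ and }V'''\text{ are bounded}&\text{if }n\ge4.
\end{cases}
\end{equation}
The usual cubic nonlinearity is thus allowed for $n\le3$. There is a unique $c_*>0$, and a decreasing profile $h$ unique up to translation, such that
\[
 h''+c_*h'=V'(h),\qquad h(-\infty)=1,\quad h(+\infty)=0,
\]
see \cite{AW,GJ}. With $\gamma=\sqrt{1+\alpha c_*^2}$, the planar front $h(\gamma x_1-c_*t)$ solves \eqref{eq}. We let $H_t$ be the heat kernel of $\gamma^2\partial_t-\Delta_z$. We set $|(f,g)|_x^2=\int_{B_1(x)}(f^2+|\nabla f|^2+g^2)$, and $X$ is the space of pairs with $\|(f,g)\|_X=\sup_x|(f,g)|_x<\infty$.

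\begin{theorem}\label{main}
Let $n\ge1$, $\alpha>0$, and let $V$ be as above. There is $\delta>0$ with the following property. If $(u_0,u_1)\in X$ satisfies
\begin{equation}\label{data}
 \limsup_{x_1\to-\infty}\ \sup_z|(u_0-1,u_1)|_x\le\delta,\qquad
 \limsup_{x_1\to+\infty}\ \sup_z|(u_0,u_1)|_x\le\delta,
\end{equation}
then the solution of \eqref{eq} with these data is global, and there is a smooth bounded function $\sigma(z,t)$ such that the following holds for $u_\sigma=h(\gamma x_1-c_*t-\sigma(z,t))$.

\smallskip\noindent{\bf a)} As $t\to+\infty$,
\begin{equation}\label{conv}
 \|(u-u_\sigma,\partial_tu-\partial_tu_\sigma)(t)\|_X+\|\nabla\sigma(t)\|_\infty+\|\partial_t\sigma(t)\|_\infty=O(t^{-1/2}).
\end{equation}
{\bf b)} As $t'\to+\infty$,
\begin{equation}\label{heat}
 \sup_{t\ge t'}\big\|e^{c_*\sigma(t)/2}-H_{t-t'}*e^{c_*\sigma(t')/2}\big\|_\infty\to0 .
\end{equation}
{\bf c)} If $n=1$, or if the data are periodic in $z$, then $\sigma$ can be taken constant, and $t^{-1/2}$ can be replaced by $e^{-\nu t}$ for some $\nu>0$.
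\end{theorem}

\noindent{\bf Remarks.}\\
{\bf 1.} For $n=1$, part c) is the convergence result of \cite[Theorem 1.1]{GJ}. The hypothesis \eqref{data} is optimal up to a shift of time, since a solution that satisfies \eqref{conv} satisfies \eqref{data} at all large times.\\[1mm]
{\bf 2.} By the Cole--Hopf transformation, \eqref{heat} says that $\sigma$ follows the equation $\gamma^2\sigma_t=\Delta\sigma+\frac{c_*}2|\nabla\sigma|^2$.\\[1mm]
{\bf 3.} In general $\sigma$ cannot be taken constant, and the bound on $\nabla\sigma$ is sharp. Take data which agree with two different translates of the front for $z_1\le0$ and $z_1\ge1$. By finite speed of propagation, both translates are present at all times. By \eqref{heat}, $\sigma$ then varies by a fixed amount between $z_1=-\sqrt t$ and $z_1=\sqrt t$.\\[1mm]
{\bf 4.} We do not claim that the rate for $u-u_\sigma$ is optimal. For small data in parabolic systems, \cite{RW} obtains $t^{-1}\log t$. As in \cite{GJ}, the constants depend on the solution and are not explicit.

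\medskip
The proof uses the energies with weight $e^{cy}$ in moving frames \cite{FM,Mu,Ri1}, and the splitting of the solution introduced in \cite{GJ}. At the speed $c_*$ the energy is a sum of squares, as in the work of An, Henderson and Ryzhik \cite{AHR}. We couple it with a weighted mass $M(z,t)$, which equals a constant times $e^{c_*\sigma}$ on a front. The main point is that $w=\sqrt M$ solves the heat equation on large scales, even where the solution is far from a front. This rests on a Liouville theorem for travelling waves in $\R^n$. Since $w$ is positive, we recover a Harnack inequality, which replaces the missing comparison principle. Compactness arguments of this type are familiar from homogenization \cite{AL}, and the control of the energy flux by the dissipation is as in \cite{GS}.

Section~\ref{s2} contains preliminary estimates, and Section~\ref{s3} the Liouville theorem. In Section~\ref{s4} we identify the invasion speed. The equation for $w$ is derived in Section~\ref{s5}, and the Harnack inequality in Section~\ref{s6}. We bound the phase in Section~\ref{s7} and conclude in Section~\ref{s8}.

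\medskip\noindent{\bf Notations.} The letters $C$ and $\theta$ denote large and small positive constants, and $A\lesssim B$ means $A\le CB$. They may depend on the solution and on parameters already fixed. The letter $\eta$ stands for an arbitrarily small number. We write $|x|_*=(1+|x|^2)^{1/2}$. When $n=1$ the variable $z$ is absent.

\section{Global existence and splitting of the solution}\label{s2}

We collect here some basic estimates, most of which are as in \cite[Sections 2--4]{GJ}. Let $B$ be a unit ball. By \eqref{growth} and Sobolev's inequality, on bounded subsets of $H^1(B)$ we have
\begin{equation}\label{lip}
 \|V'(f)-V'(g)\|_{L^2}\lesssim\|f-g\|_{H^1},\qquad
 \|V'(f+g)-V'(f)-V'(g)\|_{L^2}\lesssim\|f\|_{H^1}\|g\|_{H^1}^\theta .
\end{equation}
If $f$ is bounded, then also $\|V'(f+g)-V'(f)-V''(f)g\|_{L^2}\lesssim\|g\|_{H^1}^{1+\theta}$. A \emph{weight} is a positive function $\omega$ with $|\nabla\omega|\lesssim\omega$. Estimates on unit balls can be summed against any weight, and we do so without comment.

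By \eqref{lip} and finite speed of propagation, \eqref{eq} is locally well posed for data in $X$, with solutions continuous in $H^1_\loc\times L^2_\loc$. For $\rho=e^{-\kappa|x-x_0|}$, the functional
\[
 I=\int\rho\Big(\alpha^2u_t^2+\alpha|\nabla u|^2+2\alpha(V(u)-V(1))+\tfrac12u^2+\alpha uu_t\Big)
\]
satisfies $I'=-\int\rho(\alpha u_t^2+|\nabla u|^2+uV'(u))-\int(u+2\alpha u_t)\nabla\rho\cdot\nabla u$. If $n\ge2$ and $\kappa$ is small, this gives $I'\le-\theta I+C$. Hence solutions are global and bounded in $X$. For $n=1$, see \cite[Proposition 2.1]{GJ}. The analogous quadratic functional shows that the linearizations at $0$ and $1$ are exponentially stable in $X$, so these two states are locally exponentially stable. This determines $\delta$.

From now on $u$ is as in Theorem~\ref{main}. By finite speed of propagation, there is $\mu>0$ such that
\begin{equation}\label{left}
 \limsup_{x_1\to-\infty}\ \sup_z|(u-1,u_t)(t)|_x\lesssim\delta e^{-\mu t}.
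\end{equation}
Let $r$ be the solution whose data are $(u_0,u_1)$ multiplied by a cut-off that equals $1$ for $x_1\gg0$ and is supported where the data are small. Then $r$ decays exponentially in $X$, and $v=u-r$ vanishes for $x_1\ge C+t/\sqrt\alpha$.

For $c\ge0$ we use the coordinate $y=\gamma_cx_1-ct$, where $\gamma_c=\sqrt{1+\alpha c^2}$. In a moving frame we write $x=(y,z)$, and a dot denotes $\partial_t$. After decreasing $\mu$, we have
\begin{equation}\label{eqv}
 \alpha\ddot v+\dot v-2\alpha c\dot v_y=\Delta v+cv_y-V'(v)+f,\qquad
 \|f\|_{L^2(B)}\lesssim e^{-\mu t}\|v\|_{H^1(B)}.
\end{equation}
We set $\br{g}=\int_\R e^{cy}g\,dy$, and
\[
 \nn=v^2+|\nabla v|^2+\dot v^2,\qquad \dd=\dot v^2+e^{-\mu t}\nn .
\]
The energy identity reads
\begin{equation}\label{energy}
 \partial_t\br{\tfrac\alpha2\dot v^2+\tfrac12|\nabla v|^2+V(v)}-\dv_z\br{\dot v\nabla_zv}+\gamma_c^2\br{\dot v^2}=\br{f\dot v}.
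\end{equation}
The equation can be solved in both directions of time. So for any weight, \eqref{lip} and Gronwall's lemma give
\begin{equation}\label{rev}
 \int\omega\,\nn(t')\lesssim\int\omega\,\nn(t)\qquad\text{if }|t-t'|\le1 .
\end{equation}
The same holds for the norm of $u-1$. It also holds for the difference between $v$ and a front, up to the contribution of $f$. Steady states of the unforced equation solve
\begin{equation}\label{TW}
 \Delta U+cU_y=V'(U)\qquad\text{in }\R^n .
\end{equation}

\begin{lemma}\label{compact}
Let $v_j$ be solutions of the equation in \eqref{eqv} on a bounded open time interval $I$, uniformly bounded in $X$, with speeds $c_j\to c$ and forcing terms $f_j$. Let $\bar u$ be $0$, $1$, or (if all $c_j=c_*$) $h$, and let $0<a_j\to a<\infty$. Suppose that for every $R$ the functions $\zeta_j=(v_j-\bar u)/a_j$ are bounded in $H^1(B_R\times I)$, and that $\dot\zeta_j$ and $f_j/a_j$ tend to $0$ in $L^2(B_R\times I)$. Then a subsequence converges in $H^1_\loc(\R^n\times I)$ to a limit $\zeta$ independent of $t$. If $a>0$, then $\bar u+a\zeta$ is a bounded classical solution of \eqref{TW}. If $a=0$, then $\zeta$ solves the linearization of \eqref{TW} at $\bar u$.
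\end{lemma}

\begin{proof}
A subsequence converges weakly in $H^1_\loc$ and strongly in $L^2_\loc$. By \eqref{lip}, the terms $(V'(v_j)-V'(\bar u))/a_j$ are bounded in $L^2_\loc$, so we can pass to the limit in the equation. Next, multiply the equation for $\zeta_j$ by $\chi(\zeta_j-\zeta)$, where $\chi$ is a cut-off in space and time. After one integration by parts, all terms containing $\dot\zeta_j$ tend to zero, and the strong convergence of $\nabla\zeta_j$ follows. Finally, elliptic regularity bounds the $C^2$ norm of a solution of \eqref{TW} in terms of its norm in $X$.
\end{proof}

\section{Travelling waves in the whole space}\label{s3}

In this section we classify the limits given by Lemma~\ref{compact}. The maximum principle is available here, because $U(y-ct,z)$ solves
\begin{equation}\label{par}
 p_t=\Delta p-V'(p)
\end{equation}
whenever $U$ solves \eqref{TW}. By \eqref{V}, the set $\{V<0\}$ is an interval containing $1$. Its left endpoint $a_0$ lies in $(0,1)$, and $V'<0$ on $[a_0,1)$. Moreover $V>0$ on $(-\infty,a_0)\setminus\{0\}$, and $V(u)-V(1)\gtrsim(u-1)^2$. We fix $\eps_0>0$ such that $V''>0$ within distance $2\eps_0$ of $0$ and of $1$. The first lemma is classical \cite{AW,FM}.

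\begin{lemma}\label{spread}
Let $p$ be a bounded solution of \eqref{par}.\\
{\bf a)} Suppose that $V'(b)<0$ and $V>V(b)$ on $(-\infty,b)$. There are $R,c'>0$, depending on $b$ and $\sup|p|$, such that $p(0)\ge b$ on $B_R$ implies $p(t)\ge b$ on $B_{c't}$ for all $t>0$. The symmetric statement holds for upper bounds.\\
{\bf b)} There is $r_0>0$ with the following property. For all $b<1$ and $c'<c_*$ there is $t_0$ such that, if $p\ge0$ and $p(0)\ge a_0$ on $B_{r_0}$, then $p(t)\ge b$ on $B_{c't}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
a) The solution of $\psi''+2c'\psi'=V'(\psi)$, $\psi(0)=b$, $\psi'(0)=0$, decreases until it reaches the value $-\sup|p|-1$. This holds for $c'=0$ by conservation of energy, and hence for small $c'>0$. Up to that point, $\psi((|x|-R_0-c't)_+)$ is a subsolution if $R_0\ge n/c'$.

b) Consider the solution with data $a_0{\bf 1}_{B_{r_0}}$, and recall that the flow of $\dot p=-V'(p)$ takes $a_0$ to $1$. If $r_0$ is large, this solution satisfies the hypothesis of a) at some time, with $b=(1+a_0)/2$. It therefore tends to $1$ locally uniformly. We then compare it with $h(|x|_*-R-c''t)-\eta$, where $c'<c''<c_*$. Inserted in \eqref{par}, this function leaves the residual
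\[
 (c_*-c'')h'+O(|h'|/|x|_*)+V'(h-\eta)-V'(h),
\]
which is negative if $\eta$ is small and $R$ is large.
\end{proof}

Part a) applies to $b=1\pm\eta$ and to $b=-\eta$. In particular:
\begin{equation}\label{isol}
 \text{\it for $c=0$, a solution of \eqref{TW} that is close to $1$ on a large ball equals $1$.}
\end{equation}
The required closeness and radius depend only on $\sup|U|$. Indeed, a) gives $|U-1|\le\eps_0$ everywhere, and $V$ is strictly convex on that range.

The next result is related to a theorem of Wang \cite{Wa}. He assumes that $0<U<1$, that $\sup U=1$, and that $U$ tends to zero away from the set where it is close to $1$. We have none of this information a priori.

\begin{prop}\label{liouville}
For $c_0\in(0,c_*)$ there is $K_1>0$ with the following property. Let $c\in[c_0,c_*]$, and let $U\not\equiv0$ be a bounded solution of \eqref{TW} with $\int e^{cy-K_1|x|}U^2<\infty$. Then $c=c_*$, and $U=h(y-\sigma)$ for some $\sigma\in\R$.
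\end{prop}

\begin{proof}
We take $K_1<c_0/2$. For each $z$ and $R$, $U$ tends to zero uniformly on $B_R(y,z)$ as $y\to+\infty$. Lemma~\ref{spread}a) then gives $-\eta\le U\le1+\eta$ everywhere. Hence $0<U\le1$. By Harnack's inequality, $\sup_{B_{r_0}(x)}(U+|\nabla U|)\lesssim\inf_{B_{r_0}(x)}U$.

\emph{Step 1: $U$ exceeds $a_0$ on some ball of radius $r_0$.} Fix $x_0$, and set
\[
 \varrho=e^{cy-K_1|x-x_0|},\qquad J(U)=\int\varrho\big(\tfrac12|\nabla U|^2+V(U)\big).
\]
Multiplying \eqref{TW} by $\varrho U_y$ gives $J(U)\lesssim K_1\int\varrho U^2$. For $0\le\lambda\le r_0$, the function $U^\lambda(x)=\min_{|\xi|\le\lambda}U(x+\xi)$ is a Lipschitz weak supersolution, being an infimum of solutions. If $\lambda<\lambda'$, then $\psi=U^\lambda-U^{\lambda'}$ satisfies $0\le\psi\lesssim(\lambda'-\lambda)U$. Test the inequalities for $U^\lambda$ and $U^{\lambda'}$ with $\varrho\psi$, take the average, and use the trapezoidal rule for $V$. This gives
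\[
 J(U^{\lambda'})-J(U^\lambda)\lesssim\big(K_1(\lambda'-\lambda)+(\lambda'-\lambda)^2\big)\int\varrho U^2 .
\]
Summing over fine subdivisions, we get $J(U^{r_0})\lesssim K_1\int\varrho U^2$.

Let $\Omega=\{U^{r_0}>a_0\}$. We have $V(U^{r_0})\ge0$ outside $\Omega$, and $U^{r_0}\gtrsim U$. Together with the Poincar\'e inequality $\int\varrho g_y^2\ge\frac14(c-K_1)^2\int\varrho g^2$, this yields $J(U^{r_0})\ge\theta\int\varrho U^2-C\int_\Omega\varrho$. So, if $K_1$ is small,
\begin{equation}\label{Omega}
 \int\varrho U^2\lesssim\int_\Omega\varrho .
\end{equation}
In particular $\Omega\ne\emptyset$. If $\bar x\in\Omega$ and $c'<c_*$, Lemma~\ref{spread}b) gives $U\ge1-\eps_0$ on $B_{c't}(\bar x-cte_1)$ for $t\ge t_0$. When $c<c_*$, these balls cover $\R^n$ for $c'>c$, which is impossible. Thus $c=c_*$.

\emph{Step 2: sliding} \cite{BN}. Taking $c'$ close to $c_*$, we see that the balls above cover the cone $\{y\le\bar y-C_\eta-\eta|z-\bar z|\}$, for any $\eta>0$. If $U(x_0)>\eps_0$, then \eqref{Omega} provides $\bar x\in\Omega$ with $c(\bar y-y_0)\ge\frac12K_1|\bar x-x_0|-C$. Hence, for each vector $e$ with $e\cdot e_1>0$, there is $\lambda_e$ such that
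\begin{equation}\label{cone}
 U(x)>\eps_0\quad\Longrightarrow\quad U(x-\lambda e)\ge1-\eps_0\ \text{ for all }\lambda\ge\lambda_e .
\end{equation}
This property passes to limits of translates of $U$.

Suppose that the open set $\Sigma=\{\lambda>0:\sup(U-U(\cdot-\lambda e))>0\}$ is not empty. For $\lambda\in\Sigma$, some limit $\tilde U$ of translates attains this supremum at $0$. Then $V'(\tilde U(0))\le V'(\tilde U(-\lambda e))$, so that $\tilde U(0)\ge2\eps_0$ and $\tilde U(-\lambda e)\le1-2\eps_0$. By \eqref{cone}, $\Sigma$ is bounded. Letting $\lambda$ tend to $\lambda_*=\sup\Sigma$, we find a limit of translates with $\tilde U\le\tilde U(\cdot-\lambda_*e)$, with equality at $0$, and with $\tilde U(0)\in[2\eps_0,1-2\eps_0]$. By the strong maximum principle $\tilde U$ is periodic in the direction $e$, contradicting \eqref{cone}.

So $e\cdot\nabla U\le0$ whenever $e\cdot e_1>0$. Thus $U$ depends only on $y$, and it decreases from $1$ to $0$.
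\end{proof}

\section{The invasion speed}\label{s4}

We first show that the state $1$ invades any environment at a positive speed. We then raise this speed to $c_*$, in an averaged sense. In the laboratory frame, set
\[
 \bar e=\tfrac\alpha2u_t^2+\tfrac12|\nabla u|^2+V(u)-V(1),\qquad
 \EE(x,t)=\int e^{-\kappa|x'-x|}\,\bar e(x',t)\,dx' .
\]

\begin{prop}\label{repair}
There are $\kappa,\delta_1>0$ such that $\EE(x,t_0)\le\delta_1$ implies $\EE(x,t)\lesssim e^{-\theta(t-t_0)}\EE(x,t_0)$ for all $t\ge t_0$. Moreover, there is $s_0>0$ such that $\sup_{x_1\le s_0t}\EE(x,t)\to0$ as $t\to+\infty$.
\end{prop}

\begin{proof}
Let $K_0=\sqrt{V''(1)}$, and fix $t$. Put
\[
 a(x)=\int e^{-K_0|x'-x|}\,\bar e(x',t)\,dx',\qquad d(x)=\int_t^{t+1}\!\!\int e^{-K_0|x'-x|}\,u_t^2 .
\]
We claim that, for some $\delta_0>0$ and every $\eta>0$,
\[
 a\le\delta_0\ \Longrightarrow\ \int_{t+1/3}^{t+2/3}\!\!\int_{B_1(x)}\bar e\le\eta a+C_\eta d,\qquad\quad
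 \tfrac12\delta_0\le a\le\delta_0\ \Longrightarrow\ d\ge\theta .
\]
If either statement fails, there is a sequence with $a_j\le\delta_0$ and $d_j/a_j\to0$. We apply Lemma~\ref{compact} to translates of $(u-1)/\sqrt{a_j}$, using \eqref{rev}. If $a_j$ has a positive limit, then $\zeta=0$ by \eqref{isol}, provided $\delta_0$ is small. If $a_j\to0$, then $\Delta\zeta=V''(1)\zeta$, and testing with $e^{-K_0|x|}\zeta$ again gives $\zeta=0$. This proves the first statement. The second follows by dominated convergence and \eqref{rev}.

Let $\rho=e^{-\kappa|x-x_0|}$ with $\kappa\le K_0/2$, and write $\EE(t)=\EE(x_0,t)$. Integrating the first statement against $\rho$ and using \eqref{rev}, we get
\[
 \EE(t)\lesssim\int\rho d+\int_{\{a>\delta_0\}}\rho ,
\]
with a constant independent of $\kappa$. Let $\chi$ increase smoothly from $0$ to $1$ on $[\delta_0/2,\delta_0]$. Since $|\nabla a|\le K_0a$, the second statement gives $|\nabla\chi(a)|\lesssim d$. If $\EE(t)\le\delta_1$ with $\delta_1=\delta_1(\kappa)$ small, then $\chi(a)$ vanishes on $B_{2n/\kappa}(x_0)$. A radial integration by parts then gives $\kappa\int\rho\chi(a)\le2\int\rho|\nabla\chi(a)|$. Therefore $\kappa\EE(t)\lesssim\int_t^{t+1}\!\int\rho u_t^2$. The energy identity now yields
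\[
 \EE(t+1)-\EE(t)\le-\frac12\int_t^{t+1}\!\!\int\rho u_t^2+C\kappa^2\EE(t)\le-\theta\kappa\,\EE(t),
\]
if $\kappa$ is small. This proves the first assertion. By \eqref{left}, it applies at a large time $t_0$ to all points with $x_1\le-C$. Since $\EE(x,t)\le e^{\kappa|x-x'|}\EE(x',t)$, we obtain $\EE(x,t)\lesssim e^{\kappa(x_1)_+-\theta t}$.
\end{proof}

We now write the energy at speed $c_*$ as a sum of squares. Define the Lipschitz function $\varphi$ by $\varphi(h(y))=-h'(y)$ on $(0,1)$, and $\varphi=0$ elsewhere. Let $\Phi(u)=\int_0^u\varphi$ and $W=V-\frac12\varphi^2+c_*\Phi$. Then $W=0$ on $[0,1]$, $W=V$ on $(-\infty,0)$, and $W=V-V(1)$ on $(1,\infty)$. For $c=c_*$ we set
\[
 q=v_y+\varphi(v),\qquad \ee=\tfrac\alpha2\dot v^2+\tfrac12|\nabla_zv|^2+\tfrac12q^2+W(v)\ge0 .
\]
An integration by parts shows that $\br{\ee}$ is the energy in \eqref{energy}. Moreover $\nn\lesssim\Phi(v)+\ee$, and $\ee$ vanishes on all translates of $h$.

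We fix $c_0=\frac12\min(s_0,c_*)$, and $K_1<\sqrt{V''(0)}$ as in Proposition~\ref{liouville}.

\begin{lemma}\label{cell}
Let $c_0<c_1<c_*$. Put $\mathsf g=\nn$ if $c\in[c_0,c_1]$, and $\mathsf g=\ee$ if $c=c_*$. Let $\varrho_x(x')=e^{c(y'-y)-K_1|x'-x|}$. For every $\eta>0$ there is $C_\eta$ such that, for all such $c$, all $x$ and all $t\ge0$,
\[
 \int_{t+1/3}^{t+2/3}\!\!\int_{B_1(x)}\mathsf g\le\eta\int\varrho_x\nn(t)+C_\eta\int_t^{t+1}\!\!\int\varrho_x\dd .
\]
\end{lemma}

\begin{proof}
Consider a sequence of counterexamples, and put $a_j^2=\int\varrho_{x_j}\nn(t_j)$. These numbers are bounded, because the left side is bounded. The last integral is $o(a_j^2)$. By \eqref{rev} and \eqref{eqv}, Lemma~\ref{compact} applies with $\bar u=0$, and the limit has finite weighted norm. If $a_j\to0$, then $\Delta\zeta+c\zeta_y=V''(0)\zeta$, and testing with $\varrho_0\zeta$ gives $\zeta=0$. Otherwise, by Proposition~\ref{liouville}, the limit is zero or, when $c=c_*$, a translate of $h$. In all cases the left side is $o(a_j^2)$, a contradiction.
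\end{proof}

\begin{prop}\label{speed}
Let $c=c_*$ and $m(z,t)=\int_{B_1(z)}\br{\nn}$. There is $p_0$ such that $m(z,t)\lesssim(1+t)^{p_0}$. For every $\eta>0$ and every sufficiently large $t$, there is $R$ such that each ball of radius $R$ contains a point $z$ with $m(z,t)\ge e^{-\eta t}$.
\end{prop}

\begin{proof}
Let $\rho=e^{-\eps|z-z_0|}$ and $\NN_c(t)=\int\rho\br{\nn}\,dz$, computed in the frame of speed $c$.

For the upper bound take $c=c_*$, $\eps=T^{-1/2}$, and $I=\int\rho\br{\ee+v^2/T}$. By \eqref{energy}, $I'\lesssim(T^{-1}+Te^{-\mu t})I$. So $I$ grows at most by a constant factor between the times $(2/\mu)\log T$ and $T$. Before that, \eqref{rev} allows only a growth polynomial in $T$. Since $\NN_{c_*}\lesssim TI$, the bound follows.

For the lower bound, fix $c_1<c_*$ and let $c\in[c_0,c_1]$. Let $E_c$ be the integral against $\rho$ of the energy in \eqref{energy}, so that $|E_c|\lesssim\NN_c$. Integrate Lemma~\ref{cell} against $e^{cy}\rho$ and use \eqref{rev}. For $t\ge t_0$ large and $\eps\le K_1/2$, we get $\NN_c(t)\lesssim\int_t^{t+1}\!\int\rho\br{\dot v^2}$, uniformly in $\eps$. If we fix $\eps$ small and increase $t_0$, \eqref{energy} gives
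\[
 E_c(t+1)-E_c(t)\le-\frac12\int_t^{t+1}\!\!\int\rho\br{\dot v^2}+C(\eps^2+e^{-\mu t})\NN_c(t)\le-\theta\NN_c(t).
\]
Once $\NN_c$ exceeds a certain constant at a time in $t_0+\mathbb N$, we therefore have $E_c\le-1$ one step later. From then on $-E_c$ grows geometrically. Consequently, with $\theta_1>0$ independent of $c\in[c_0,c_1]$,
\[
 \inf_{z_0}\NN_c(t)\to\infty\quad\Longrightarrow\quad\inf_{z_0}\NN_c(t)\gtrsim e^{\theta_1t}.
\]

In the laboratory frame, $\NN_c$ is comparable to $e^{-c^2t}\int e^{c\gamma_cx_1}\rho\,(v^2+|\nabla v|^2+v_t^2)$. Proposition~\ref{repair} thus gives $\NN_{c_0}\gtrsim e^{c_0(s_0-c_0)t}\to\infty$ for large $t$. Since the region $x_1\le0$ contributes a bounded amount, we also have
\[
 \NN_{c'}\gtrsim e^{-(c'^2-c^2)t}(\NN_c-C)\qquad\text{for }c\le c'\le c_*.
\]
After finitely many steps with $c'^2-c^2\le\theta_1/2$, we find that $\inf_{z_0}\NN_{c_1}\to\infty$. Hence $\NN_{c_*}(t)\ge e^{-(c_*^2-c_1^2)t}$ for large $t$ and all $z_0$. As $c_1<c_*$ is arbitrary and $m$ is polynomially bounded, the claim follows.
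\end{proof}

\section{An equation for the mass}\label{s5}

From now on $c=c_*$. In this section we average the mass, the energy and the dissipation, and we derive the relations between them on which the rest of the proof is based.

\subsection{Averaged quantities}

On $\R^m$, let $k_m$ be the probability density proportional to $|K\xi|_*^{-m-1}e^{-|K\xi|_*}$. We put $k(z,t)=k_{n-1}(z)k_1(t)$, where $K>0$ is small and will be fixed in this section. These kernels have the following elementary properties.
\begin{itemize}
\item $|\partial^jk_m|\le C_jK^{|j|}k_m$ and $k_m*k_m\lesssim k_m$.
\item $k_m-\delta_0=\dv\mathbf k_m$, for a radial vector field with $|\mathbf k_m|*k_m\lesssim k_m$.
\item The measure $k$ satisfies a Poincar\'e inequality, also when restricted to a half-space in time that contains its centre. To see this, integrate by parts along rays in each factor.
\end{itemize}
For a density $g$, let $[g]=k*({\bf1}_{t>0}\br g)$. This is a smooth function of $(z,t)\in\R^{n-1}\times\R$. We define
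\[
 M=[\Phi(v)],\quad N=[\nn],\quad E=[\ee],\quad E_1=[q^2+W(v)],\quad D=[\dd],\quad Z=[e^{-\mu t}\nn].
\]
They are finite by Proposition~\ref{speed}, and their logarithms are Lipschitz. Each is, up to a constant, not increased by convolution with $k$ or with its factors. When applied to such functions, $\nabla$ and $\Delta$ act on $z$ only.

Boundary terms at time $0$ are $O(k_1(t))$. By \eqref{left}, $k_1(t)\lesssim\min(M,Z)$. By Proposition~\ref{speed}, $N\lesssim k_1(t)$ on any half-line $t\le t_0$, and
\begin{equation}\label{Z}
 Z\lesssim e^{-\mu t/2}N+e^{-Kt/4}\qquad(t\ge0).
\end{equation}
Averaging \eqref{energy} gives
\begin{equation}\label{R1}
 E_t-\dv J+\gamma^2D=O(Z),\qquad J=[\dot v\nabla_zv]=O(\sqrt{ED}).
\end{equation}
Integrating Lemma~\ref{cell} against $e^{cy}k$, and using $N\lesssim M+E$, gives
\begin{equation}\label{L1}
 E\le\eta M+C_\eta D,
\end{equation}
with $C_\eta$ independent of $K$ small. In particular $N\lesssim M+D$. On the other hand, \eqref{R1} gives $D\lesssim KN+Z$, and $Z\le e^{-\mu t_0}N+C(t_0)k_1(t)$ for any $t_0$. Hence, for $K$ small,
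\[
 E+D\lesssim N\lesssim M .
\]

Next, multiply \eqref{eqv} by $e^{cy}v_y$ and substitute $v_y=q-\varphi(v)$. Since $\br{\varphi q}=\br{\varphi^2-c\Phi}$, we obtain
\[
 (\gamma^2\partial_t-\Delta_z)\br{\Phi}+c\br{\ee}
 =\alpha\,\partial_t\br{\dot vv_y+c\varphi q-cq^2}-\dv_z\br{q\nabla_zv}+\br{q\dot v+\alpha c\dot v^2-fv_y}.
\]
With $S=\alpha[\dot vv_y+c\varphi q]$, this gives
\begin{equation}\label{R2}
 \gamma^2M_t-\Delta M+cE=S_t+O\big(\sqrt{E_1E}+\sqrt{ED}+D\big).
\end{equation}
Let $w=\sqrt M$ and $s=S/(2w)$. We differentiate once the densities $\Phi(v)$ and $\varphi^2-c\Phi$, and put all other derivatives on $k$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{der}
 |\nabla w|+|\nabla^2w|+|s|\lesssim\sqrt E,\qquad |w_t|+|\nabla w_t|+|w_{tt}|+|s_t|\lesssim\sqrt D .
\end{equation}

\subsection{The energy in terms of the mass}

Let $\Gamma$ consist of $0$ and the translates of $h$, and put $\|\psi\|^2=\br{\psi^2}$. We shall use the relative potential $V_h(y,\psi)=V(h+\psi)-V(h)-V'(h)\psi$. For large $L$,
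\begin{equation}\label{Vh}
 V_h\ge-C\psi^2,\qquad V_h\ge\theta\psi^2\quad\text{if }y\le-L,\ \text{ or if }y\ge L\text{ and }|\psi|\le\eps_0 .
\end{equation}

\begin{lemma}\label{oneD}
Let $\mathcal J(\psi)=\br{\frac12(\psi'+\varphi(\psi))^2+W(\psi)}$. If $\|\psi\|+\|\psi'\|<\infty$, then $\operatorname{dist}(\psi,\Gamma)^2\lesssim\mathcal J(\psi)$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal J(\psi_j)=o(d_j^2)$, where $d_j=\operatorname{dist}(\psi_j,\Gamma)$. After a translation, $\|\psi_j\|=1\ge d_j$. Then $\|\psi_j'\|$ is bounded, so $|\psi_j|\lesssim e^{-cy/2}$. Since $\mathcal J(\psi)=\br{\frac12\psi'^2+V(\psi)}$ and $\|\psi'\|\ge\frac c2\|\psi\|$, the sets $\{|\psi_j|>\eps_0\}$ meet a fixed compact interval. So a subsequence converges locally uniformly to a nonzero zero of $\mathcal J$, which we may take to be $h$.

We have $\mathcal J(h+\psi)=\br{\frac12\psi'^2+V_h(y,\psi)}$. With \eqref{Vh}, this gives
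\[
 \|\psi_j-h\|^2\lesssim\mathcal J(\psi_j)+\int_{-L}^L(\psi_j-h)^2\to0 .
\]
After small translations, $h$ is the point of $\Gamma$ nearest to $\psi_j$. The functions $(\psi_j-h)/d_j$ are then orthogonal to $h'$, and their derivatives are bounded in norm. By the last inequality, they have a nonzero weak limit $\zeta$. It satisfies $\zeta'+\varphi'(h)\zeta=0$, so it is a multiple of $h'$. This is a contradiction.
\end{proof}

Apply the Poincar\'e inequality for $k$ to $v$, viewed as a function of $(z,t)$ with values in the Hilbert space with norm $\|\cdot\|$. Combining it with Lemma~\ref{oneD}, we find for each $(z,t)$ with $t\ge0$ an element $\bar u\in\Gamma$ such that
\begin{equation}\label{dist}
 \big[(v-\bar u)^2+|\nabla(v-\bar u)|^2+\dot v^2\big](z,t)\lesssim E(z,t).
\end{equation}
Here we used that $|\partial_y(v-\bar u)|\lesssim|q|+|v-\bar u|$.

\begin{prop}\label{sharp}
If $K$ is small, then $E_1+\big|cE-2k*|\nabla w|^2\big|\le\eta E+C_\eta D$ for every $\eta>0$.
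\end{prop}

\begin{proof}
Let $\mathcal C=B_1(z)\times(t-1,t+1)$, and extend all densities by zero to negative times. Since $k*k\lesssim k$, it suffices to prove that
\begin{equation}\label{local}
 \int_{\mathcal C}\Big(\br{q^2+W}+\big|c\br{\ee}-2|\nabla w|^2\big|\Big)\le\eta E(z,t)+C_\eta D(z,t).
\end{equation}
The left side is $O(E)$. So along a sequence of counterexamples $D_j/E_j\to0$. This forces $t_j\to\infty$, and $E_j/M_j\to0$ by \eqref{L1}. The element $\bar u$ in \eqref{dist} is therefore nonzero. We translate in $(y,z,t)$ so that $\bar u=h$ and $(z_j,t_j)=(0,0)$. This multiplies all averaged quantities by a common factor, and now $E_j\to0$ and $M_j\to\br{\Phi(h)}=\|h'\|^2/c$.

The functions $\zeta_j=(v-h)/\sqrt{E_j}$ are bounded in $H^1$ with weight $ke^{cy}$. By Lemma~\ref{compact}, they converge locally to a solution of $\Delta\zeta+c\zeta_y=V''(h)\zeta$. Write $\zeta=\vartheta(z)h'+\zeta^\perp$, with $\br{\zeta^\perp h'}=0$. Then $\vartheta$ is harmonic, and $\zeta^\perp$ solves the same equation as $\zeta$. As $h'$ does not vanish, Sturm--Liouville theory gives $\br{\psi'^2+V''(h)\psi^2}\ge\theta\|\psi\|^2$ for $\psi\perp h'$. Testing with $k_{n-1}e^{cy}\zeta^\perp$ shows that $\zeta^\perp=0$, if $K$ is small.

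We check that nothing escapes to $y=\pm\infty$. Let $\chi(y)$ vanish for $|y|\le L$ and equal $1$ for $|y|\ge2L$, with $|\chi'|\lesssim1/L$. Multiply the equation for $\psi=v-h$ by $k^2\chi e^{cy}\psi_y$ and integrate. The main term is $c\int k^2\chi e^{cy}(\frac12|\nabla\psi|^2+V_h)$. The terms with derivatives of $k^2$ carry a factor $K$ and are absorbed. The term $\partial_yV_h$ is quadratic in $\psi$ and carries a factor $h'=O(e^{-\theta L})$. Using \eqref{Vh} and \eqref{dist}, we get
\[
 \int k^2\chi e^{cy}(|\nabla\psi|^2+\psi^2)\lesssim L^{-1}E_j+\sqrt{E_jD_j}+D_j+\int_{\{y>L,\ |\psi|>\eps_0\}}k^2e^{cy}\psi^2 .
\]
The last integral is $o(E_j)$. Indeed, large $(z,t)$ contribute little because of the extra factor $k$. For bounded $(z,t)$, Sobolev's inequality on unit balls of space-time gives the bound $O(E_j^{1+\theta})$. Hence $\zeta_j\to\vartheta h'$ strongly in $H^1(\R\times\mathcal C)$ with weight $e^{cy}$.

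Now $(h')'+\varphi'(h)h'=0$, and $W=0$ on $[0,1]$. Dominated convergence therefore gives, in $L^1(\mathcal C)$,
\[
 \br{q^2+W}/E_j\to0,\qquad c\br{\ee}/E_j\to\tfrac c2\|h'\|^2|\nabla\vartheta|^2 .
\]
Finally, $\varphi(v)\to-h'$ strongly and $\nabla_z\zeta_j\to h'\nabla\vartheta$ weakly in $L^2(ke^{cy})$. By the mean value property of harmonic functions,
\[
 \nabla M/\sqrt{E_j}=[\varphi(v)\nabla_z\zeta_j]\to-\|h'\|^2\,k_{n-1}*\nabla\vartheta=-\|h'\|^2\nabla\vartheta
\]
boundedly on $\mathcal C$. So $2|\nabla w|^2/E_j=|\nabla M|^2/(2ME_j)$ also tends to $\frac c2\|h'\|^2|\nabla\vartheta|^2$. The left side of \eqref{local} is thus $o(E_j)$, a contradiction.
\end{proof}

We now fix $K$. With convolutions in $z$ only, set
\[
 \Pi=k_{n-1}*|\nabla w|^2-|\nabla w|^2,\qquad \HH^2=|\mathbf k_{n-1}|*|\nabla^2w|^2\lesssim E .
\]
Then $\Pi=\dv P$ with $|P|\lesssim E$, and also $|\Pi|\lesssim\sqrt E\,\HH$. Since $|\partial_t|\nabla w|^2|\lesssim\sqrt{ED}$, averaging $|\nabla w|^2$ in time changes it only by $O(\sqrt{ED})$. So \eqref{R2} and Proposition~\ref{sharp} give the two basic relations
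\begin{gather}
 cE=2|\nabla w|^2+2\Pi+O(\eta E+C_\eta D),\label{B1}\\
 \gamma^2w_t-\Delta w=s_t+g,\qquad wg=-\Pi+O(\eta E+C_\eta D).\label{B2}
\end{gather}

\section{A Harnack inequality}\label{s6}

The aim of this section is to prove that $M$ varies slowly. Let $Q_R(z,t)=B_R(z)\times(t-R^2,t+R^2)$, and let $A_R(z,t)$ be the mean of $M$ over this cylinder. We begin by showing that the large-scale limits of $w$ solve the heat equation. The delicate point is that they do so across their zero set.

\begin{prop}\label{caloric}
Let $R_j\to\infty$, $t_j/R_j^2\to\infty$, and $A_j\ge e^{-o(t_j)}$. Suppose that $A_{\Lambda R_j}(z_j,t_j)/A_j$ is bounded for each $\Lambda$. Then a subsequence of $w(z_j+R_jz,\,t_j+R_j^2t)/\sqrt{A_j}$ converges in $L^2_\loc(\R^{n-1}\times\R)$ to a solution $w_\infty\ge0$ of $\gamma^2\partial_tw_\infty=\Delta w_\infty$. The mean of $E$ over $Q_{\Lambda R_j}(z_j,t_j)$ is $O(R_j^{-2}A_j)$. If $w_\infty$ has polynomial growth, it is constant.
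\end{prop}

\begin{proof}
We drop the index $j$. Let $\chi$ be a cut-off adapted to $Q_{\Lambda R}$. Testing \eqref{R1} with $\chi^2$ gives
\begin{equation}\label{cacc}
 \iint\chi^2D\lesssim R^{-2}\iint_{\operatorname{supp}\chi}E+\iint\chi^2Z .
\end{equation}
Testing \eqref{R2} and using Proposition~\ref{sharp} gives $\iint\chi^2E\lesssim R^{-2}\iint_{\operatorname{supp}\chi}M+\iint\chi^2D$. The term $Z$ is negligible by \eqref{Z}. Using these two inequalities in turn, we find that on each $Q_{\Lambda R}$ the mean of $E$ is $O(R^{-2}A)$ and the mean of $D$ is $O(R^{-4}A)$.

Next we claim that
\begin{equation}\label{lap}
 |\Delta w|\le C_\eta\sqrt D+C\eta\big(|\nabla w|^2/w+\HH\big).
\end{equation}
By \eqref{B1}, $E\lesssim|\nabla w|^2+\HH^2+D$. Also $\HH+\sqrt D\lesssim w$. So where $E\le\eta^2M$, the claim follows from \eqref{B2} and \eqref{der}. Elsewhere \eqref{L1} gives $M\le C_\eta D$, and it is enough to use $|\Delta w|\lesssim w$.

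Let $\omega=k_{n-1}*\chi^2$, the convolution being in $z$. At each time,
\[
 \int\omega\Big(|\nabla^2w|^2+\frac{|\nabla w|^4}{w^2}\Big)\lesssim\int\omega(\Delta w)^2+\int\frac{|\nabla\omega|^2}\omega|\nabla w|^2 .
\]
For the first term, integrate by parts twice. For the second, integrate $\dv(\omega|\nabla w|^2\nabla w/w)$, as in \cite{LV}; this uses $w>0$. The last integral is $O(\int|\nabla\chi|^2E)$. Moreover $\int\omega\HH^2\lesssim\int\omega|\nabla^2w|^2$ and $\int\omega D\lesssim\int\chi^2D$. Inserting \eqref{lap} with $\eta$ small, we find that the means of $|\nabla^2w|^2$ and $\HH^2$ are $O(R^{-4}A)$.

The rescaled functions are therefore bounded in $L^2_\loc$, together with their first time derivative and two space derivatives. A subsequence converges in $L^2_\loc$ to some $w_\infty\ge0$ with the same regularity. In the rescaled form of \eqref{B2}, the term $s_t$ tends weakly to zero by \eqref{der}, the term $g$ is bounded in $L^2_\loc$, and $wg\to0$ in $L^1_\loc$. Thus $\gamma^2\partial_tw_\infty-\Delta w_\infty$ is in $L^2_\loc$ and vanishes where $w_\infty>0$. It also vanishes almost everywhere on $\{w_\infty=0\}$, as do all weak derivatives of $w_\infty$ there.

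A solution with polynomial growth is a polynomial. Its part of highest parabolic degree is a nonnegative solution. Unless this degree is zero, that part vanishes at the origin, which contradicts the strong maximum principle.
\end{proof}

\begin{lemma}\label{poly}
There is $p_1$ such that $A_{T^{2/5}}(z_0,T)\ge T^{-p_1}$ for all $z_0$ and all large $T$.
\end{lemma}

\begin{proof}
Let $j$ be a large integer. By Proposition~\ref{speed} and \eqref{rev}, we can choose $L=L_j$ so large that $p=L/j^2$ satisfies $p\ge j\log L$, and that $M(\cdot,L)\ge e^{-p/10}$ at some point of every ball of a fixed radius. Let $T$ be large in terms of $j$, and translate so that $z_0=0$. For $0\le t\le T-T^{3/4}$, put $\tau=T-t$ and
\[
 \Psi=\frac{\gamma^2|z|^2}{\tau}+p\log\frac{\tau}{t+L},\qquad
 \frac1{R^2}=\frac p\tau+\frac p{t+L}+\frac{|z|^2}{\tau^2}.
\]
Let $(z,t)$ maximize $e^{-\Psi}A_{R(z,t)}(z,t)$, and let $A=A_R(z,t)$ at that point. Looking at time $L$, we see that the maximum is at least $e^{-p/5}(2L/T)^p$. For $t\le L/2$ the function is $O(L^{p_0}(3L/2T)^p)$, which is smaller because $\frac43e^{-1/5}>1$. So $t\ge L/2$, and
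\begin{equation}\label{Alow}
 A\ge e^{-p/5}\Big(\frac{2L}{t+L}\Big)^p\Big(\frac\tau T\Big)^pe^{\gamma^2|z|^2/\tau}.
\end{equation}
Since $A\lesssim T^{p_0}$, it follows that $|z|^2\le C_j\tau\log T$.

If $\tau\le2T^{3/4}$, then $Q_R(z,t)\subset Q_{T^{2/5}}(0,T)$ and $A\ge T^{-3p}$, which gives the desired bound. So if the lemma is false, then for every $j$ there is an arbitrarily large $T$ for which $\tau>2T^{3/4}$. Along such a sequence we have $R\to\infty$ and $R^2=o(\min(t,\tau))$. By \eqref{Alow}, $A\ge e^{-o(t)}$. We may assume that $Rz/\tau\to\beta$, where $|\beta|\le1$.

On compact sets of the rescaled variables $(z',t')$, the ratios of the radii $R(\cdot,\cdot)$ tend to $1$, and the increment of $\Psi$ tends to
\[
 \Psi_\infty=2\gamma^2\beta\cdot z'+\big((\gamma^2+1)|\beta|^2-1\big)t' .
\]
By maximality, Proposition~\ref{caloric} applies. The mean of $w_\infty^2$ over $Q_1(z',t')$ is at most $e^{\Psi_\infty}$, and it equals $1$ at the origin. We now follow the line $z'=-2\beta t'$ as $t'\to+\infty$. Since $w_\infty$ is a nontrivial nonnegative solution, comparison with the heat kernel bounds this mean from below by $\theta\,t'^{\,1-n}e^{-2\gamma^2|\beta|^2t'}$. Hence
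\[
 -2\gamma^2|\beta|^2\le(1-3\gamma^2)|\beta|^2-1,
\]
which is impossible because $\gamma\ge1$.
\end{proof}

\begin{prop}\label{harnack}
For each $\beta>0$ there is $C_\beta$ such that, for large $T$, all $z_0$ and $1\le R\le T^{1/3}$,
\[
 M\le C_\beta R^\beta M(z_0,T)\qquad\text{on }Q_R(z_0,T).
\]
Moreover $M(z_0,T)\ge T^{-C}$. In particular $Z\lesssim e^{-\theta t}M$.
\end{prop}

\begin{proof}
Write $A_R=A_R(z_0,T)$, and let $p$ be large. Call a dyadic number $R\le T^{9/20}$ \emph{regular} if $A_R\ge RT^{-p}$ and $A_{2^iR}\le2^{pi}A_R$ whenever $R\le2^iR\le\sqrt T/2$. By Lemma~\ref{poly} and the bound $A_R\lesssim T^{p_0}$, a maximizer of $R^{-p}A_R$ among dyadic numbers in $[T^{2/5},\sqrt T/2]$ is regular.

Along any sequence of regular radii tending to infinity, Proposition~\ref{caloric} applies, and the limit is constant. So $A_{R/2}/A_R\to1$, uniformly in $(z_0,T)$. Hence there is $R_0$ such that, if $R\ge R_0$ is regular, then so is $R/2$. Thus all dyadic numbers in $[R_0,T^{2/5}]$ are regular, and $2^{-\beta}\le A_{R/2}/A_R\le2^\beta$ for those which exceed some $R_\beta$. As $\log M$ is Lipschitz, we obtain
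\[
 C_\beta^{-1}R^{-\beta}\le A_R/M(z_0,T)\le C_\beta R^\beta\qquad(1\le R\le T^{2/5}).
\]
This gives the lower bound on $M$. If $(z,t)\in Q_R(z_0,T)$, then $A_R(z,t)\lesssim A_{2R}(z_0,T)$, so that $M(z,t)\lesssim R^{2\beta}M(z_0,T)$. The last assertion follows from \eqref{Z}.
\end{proof}

\section{Control of the phase}\label{s7}

We define the phase by $M=e^{c\sigma}\br{\Phi(h)}$, so that $w$ is a constant multiple of $e^{c\sigma/2}$. In this section we show that convex functions of $w$, corrected by the energy, are almost subsolutions of the heat equation. This leads to the following result.

\begin{prop}\label{phase}
The function $\sigma$ is bounded for $t\ge0$, $\sup_zE(z,t)\to0$ as $t\to+\infty$, and \eqref{heat} holds.
\end{prop}

\begin{proof}
\emph{Step 1: a mean value inequality.} For $\ell>0$ let $F(w)=(w/\ell)^2+2\ell/w-3\ge0$. Uniformly in $\ell$,
\[
 |F'|+w^2|F'''|\lesssim wF'',\qquad F'^2\lesssim FF'',\qquad w^2F''\lesssim1+F .
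\]
Let $\rho_\eps$ be the kernel $k_{n-1}$ with $K$ replaced by $\eps$, and let $G(z,t)=(H_{T-t}*\rho_\eps)(z-z_0)$. Then $\gamma^2G_t+\Delta G=0$, $|\nabla G|\lesssim\eps G$ and $|\Delta G|\lesssim\eps^2G$.

By \eqref{der} and \eqref{L1}, $E|\nabla w|/w\le\eta E+C_\eta D$. We use this to integrate $\Pi=\dv P$ by parts against $GF''$ and $GF'/w$. For small $\eps$, \eqref{B1} and \eqref{B2} then give
\begin{equation}\label{two}
 \int GF''E\lesssim\int GF''(|\nabla w|^2+D),\qquad
 \Big|\int GF'g\Big|\lesssim\int GF''\big((\eps+\eta)E+C_\eta D\big).
\end{equation}

Given $\Lambda$ large and $\eta'$ small, we can find a function $B(z,t)$ such that, for large $t$,
\begin{equation}\label{B}
 \Lambda F''\le B\le C_BF'',\qquad |B_t|+|\nabla B|^2/B\le\eta'F'' .
\end{equation}
Indeed, by Proposition~\ref{harnack}, $F''(w)$ varies by at most a factor $\Theta=CR^{1/8}$ on balls of radius $R$ in $(z,t)$. We take for $B$ the product of $\Lambda\Theta$ and a mollification of $F''(w)$ at scale $R$. Then $|B_t|+|\nabla B|^2/B\lesssim\Lambda(\Theta^2/R+\Theta^4/R^2)F''$, and we choose $R$ large.

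Put $\mathcal Q=\gamma^2F-F's+BE$. If $\Lambda$ is large, $\mathcal Q$ is comparable to $F+BE$. By \eqref{B2} and \eqref{R1},
\begin{align*}
 \frac d{dt}\int G\mathcal Q={}&\int G\big(-F''|\nabla w|^2+F'g-F''w_ts-\gamma^2BD+O(BZ)\big)\\
 &+\gamma^{-2}\int F's\,\Delta G+\int(GB)_tE-\int\nabla(GB)\cdot J .
\end{align*}
We apply \eqref{two}, \eqref{B}, \eqref{der} and Young's inequality. We choose $\eta$ and $\eta'$ small, then $\Lambda$ large, then $B$, and finally $\eps$ small. For large $t$ this yields
\begin{equation}\label{sub}
 \frac d{dt}\int G\mathcal Q+\theta\int GF''E\le C\int\frac{(\Delta G)^2}G\,\mathcal Q+Ce^{-\theta t}\int G(1+\mathcal Q),
\end{equation}
with constants independent of $\eps$.

Let $\tau=T-t$. We have $(\Delta G)^2/G\lesssim\eps^4G$. By the Cauchy--Schwarz inequality, $(\Delta G)^2/G$ is also bounded by $((\Delta H_\tau)^2/H_\tau)*\rho_\eps$, whose integral is $O(\tau^{-2})$. Use the first bound for $\tau\le\eps^{-2}$ and the second for $\tau>\eps^{-2}$. Then $Y=\rho_\eps*\mathcal Q$ satisfies, for large $t_1\le T$,
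\begin{equation}\label{mv}
 Y(T)\le H_{T-t_1}*Y(t_1)+\int_{t_1}^T\mathcal K_{T-t}*Y(t)\,dt+C\int_{t_1}^Te^{-\theta t}\big(1+\|Y(t)\|_\infty\big)\,dt .
\end{equation}
Here $\mathcal K\ge0$ is a fixed kernel with $\iint\mathcal K\lesssim\eps^2$. We take $\eps$ so small that $\iint\mathcal K\le1/4$.

\emph{Step 2: $\sigma$ is bounded.} Take $\ell=1$. By Propositions~\ref{speed} and~\ref{harnack}, $Y$ is bounded on compact time intervals. If $t_1$ is large, \eqref{mv} shows that $Y$ is bounded for all $t\ge t_1$. Since $\log w$ is Lipschitz, $w$ lies between two positive constants.

\emph{Step 3: $E$ tends to zero.} Let $T_j\to\infty$, let $z_j$ be arbitrary, and put $R_j=T_j^{1/4}$. By Proposition~\ref{caloric}, along a subsequence there is $\ell>0$ such that the mean of $(w-\ell)^2+E$ over $Q_{\Lambda R_j}(z_j,T_j)$ tends to zero for every $\Lambda$. We use this value of $\ell$, and set
\[
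 Y_\infty=\sup_{z,t}\ \limsup_{j\to\infty}Y(z_j+z,T_j+t)<\infty .
\]
Write \eqref{mv} at the point $(z_j+z,T_j+t)$, and average over $t_1\in[T_j-2R_j^2,T_j-R_j^2]$. The first and last terms on the right tend to zero. By Fatou's lemma $Y_\infty\le Y_\infty/4$, so $Y_\infty=0$. Since $\log E$ is Lipschitz, $E(z_j,T_j)\to0$.

\emph{Step 4: proof of \eqref{heat}.} Take $\ell=1$ again. Then $\mathcal Q$ is bounded, so \eqref{sub} gives $\int_{t'}^T\!\int GE\lesssim1$, uniformly in $\eps$ small and $T\ge t'$. By \eqref{R1} and Step 3, $\int_{t'}^T\!\int GD\lesssim\eps^2+o(1)$ as $t'\to\infty$. From \eqref{B2},
\[
 \frac d{dt}\int G(\gamma^2w-s)=\int Gg+\gamma^{-2}\int s\,\Delta G .
\]
We estimate the first term as in \eqref{two}, and the second by the Cauchy--Schwarz inequality. The time integral of the right side is then $O(\eta+\eps+C_\eta\eps^2)+o(1)$. By Step 3, $s$ and $w-\rho_\eps*w$ tend to zero uniformly. It remains to let $t'\to\infty$, then $\eps\to0$, and then $\eta\to0$.
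\end{proof}

\section{Convergence to a modulated front}\label{s8}

In this last section we determine the decay rate of $E$, and we transfer it to the solution. We now know that $\theta\le w\le C$ for $t\ge0$. Hence $Z\lesssim e^{-\theta t}$, $D\lesssim E+Z$, and by \eqref{B2},
\begin{equation}\label{small}
 |g|\lesssim E+Z,\qquad|\Delta w|\lesssim\sqrt D+E .
\end{equation}

\begin{prop}\label{rate}
We have $\sup_zE(z,t)=O(1/t)$. If $n=1$, or if the data are periodic in $z$, then $\sup_zE(z,t)$ decays exponentially.
\end{prop}

\begin{proof}
In the periodic case all averaged quantities are periodic, and we integrate over a period cell. By \eqref{B1}, Poincar\'e's inequality and \eqref{small},
\[
 \int E\lesssim\int(|\nabla w|^2+D)\lesssim\int((\Delta w)^2+D)\lesssim\int(D+E^2).
\]
Since $E\to0$ uniformly, $\int E\lesssim\int D$ for large $t$. Then \eqref{R1} shows that $\int E$ decays exponentially, and so does $\sup E$. The case $n=1$ is the same, without the integrals.

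In the general case, fix a large $R$. Let $a(t)$ be the supremum over $z$ of the mean of $E$ on $Q_R(z,t)$, so that $E\le C_Ra(t)$. Suppose that $ta(t)$ is unbounded. We nearly maximize $ta(t)/(1+t/L)$ and let $L\to\infty$. This gives times $T\to\infty$ such that $a=a(T)$ satisfies $Ta\to\infty$, and $a(t)\le4a$ on $[T/2,2T]$.

Let $\|\cdot\|_R$ be the supremum of the $L^2$ means over the cylinders $Q_R(z,t)$ with $|t-T|\le T/4$. By \eqref{der}, \eqref{cacc} and \eqref{small}, for large $T$,
\[
 \|\nabla w\|_R\lesssim\sqrt a,\qquad\|\sqrt D\|_R+\|\Delta w\|_R\lesssim\sqrt a/R .
\]
Here and below the implied constants do not depend on $R$. Let $\eps=R^{-1/2}$ and $\bar w=\rho_\eps*w$, so that $\|w-\bar w\|_R\lesssim\sqrt{Ra}$. Put $\tau_0=\eta^2/a=o(T)$. By \eqref{B2},
\[
 \nabla\bar w(t)=\nabla H_{\tau_0}*\bar w(t-\tau_0)+\gamma^{-2}\int_0^{\tau_0}\nabla H_\tau*\rho_\eps*(g+s_t)(t-\tau)\,d\tau .
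\]
We bound the three contributions in the norm $\|\cdot\|_R$.
\begin{itemize}
\item By \eqref{heat} with $t'=t/2$, the function $w(t)$ is uniformly within $o(1)$ of a function whose gradient is $O(t^{-1/2})$. So the first term is $o(\tau_0^{-1/2})=o(\sqrt a)$.
\item By \eqref{small}, the contribution of $g$ is at most $C_R\,a\sqrt{\tau_0}=C_R\eta\sqrt a$.
\item For $s_t$ we integrate by parts in $\tau$. In $L^1$, we have $\nabla H_\tau*\rho_\eps=O(\eps)$ and $\partial_\tau\nabla H_\tau*\rho_\eps=O(\min(\eps^3,\tau^{-3/2}))$. So this contribution is $O(\eps\sqrt a)$.
\end{itemize}
Choosing $\eta$ small in terms of $R$, we get $\|\nabla\bar w\|_R\lesssim\eps\sqrt a$.

Let $\ell(t)$ be the mean of $\bar w$ over $B_{2R}(z)$. By Poincar\'e's inequality, the $L^2$ mean of $w-\ell(t)$ on $Q_{2R}(z,T)$ is $O(\sqrt{Ra})$. For a cut-off $\chi$ adapted to this cylinder,
\[
 \iint\chi|\nabla w|^2=-\iint(w-\ell)(\chi\Delta w+\nabla\chi\cdot\nabla w)\lesssim R^{-1/2}a\,|Q_R| .
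\]
Testing \eqref{B1} with $\chi$, we conclude that $a\lesssim R^{-1/2}a$. This is false if $R$ is large.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} Part b) and the boundedness of $\sigma$ are in Proposition~\ref{phase}. Let $\varpi(t)=t^{-1/2}$ in the general case, and $\varpi(t)=e^{-\nu t}$ with $\nu$ small in case c). By Proposition~\ref{rate} and \eqref{der}, all first and second derivatives of $\sigma$ are $O(\varpi)$.

Comparing masses, we see that for large $t$ the element $\bar u$ in \eqref{dist} is $h(\cdot-\sigma')$, with $\sigma'=\sigma(z,t)+O(\varpi)$. Let $\psi=u-u_\sigma$. We use \eqref{dist}, then \eqref{rev} for $v-\bar u$, and the decay of $r$. For every $L$ we obtain
\begin{equation}\label{ahead}
 \sup_{y\ge-L}|(\psi,\psi_t)(t)|_x\le C_L\varpi(t).
\end{equation}

We turn to the region behind the front. Let $0<\eta\le\delta_1$. Since $\sigma$ is bounded, \eqref{ahead} provides $L$ and $t_0$ such that $\EE\le\eta$ on the moving plane $y=-L$ at all times $t\ge t_0$. Consider a point of the laboratory frame that lies behind this plane at time $t$. Either it was on the plane at some time in $[t_0,t]$, or it satisfies $x_1\le(ct_0-L)/\gamma$. In both cases, Proposition~\ref{repair} gives $\EE(x,t)\lesssim\eta$ for large $t$. Together with \eqref{ahead}, this shows that $\|(\psi,\psi_t)(t)\|_X\to0$.

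To obtain the rate, let $\chi(y)$ equal $1$ for $y\le-L-1$ and $0$ for $y\ge-L$, and put $\tilde\psi=\chi\psi$. The function $u_\sigma$ solves \eqref{eq} up to an error $O(\varpi)$, and it is close to $1$ on the support of $\chi$. So, in the laboratory frame,
\[
 \alpha\tilde\psi_{tt}+\tilde\psi_t-\Delta\tilde\psi+V''(1)\tilde\psi=\tilde f,\qquad
 \sup_x\|\tilde f\|_{L^2(B_1(x))}\le\eta\|(\tilde\psi,\tilde\psi_t)\|_X+C_L\varpi,
\]
where $\eta$ is as small as we wish if $L$ and $t$ are large. The linear equation is exponentially stable in $X$. Duhamel's formula therefore gives $\|(\tilde\psi,\tilde\psi_t)\|_X\lesssim\varpi$, which with \eqref{ahead} proves a).

In case c), $\sigma$ is periodic and its derivatives decay exponentially. It thus converges exponentially to a constant, by which it can be replaced. \hfill$\square$

\end{document}
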